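\documentclass[11pt]{amsart}

\usepackage{amsmath, amsthm, amssymb, fullpage}
\usepackage{enumerate}
\usepackage{hyperref}

\newcommand{\rM}{\mathrm{M}}
\newcommand{\s}{\mathrm{s}}
\renewcommand{\ss}{\mathrm{ss}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\bG}{\mathbb{G}}
\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\fsl}{\mathfrak{sl}}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator{\Char}{char}

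\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{mainth}{Theorem}
\newtheorem{maincoro}[mainth]{Corollary}

\numberwithin{equation}{section}

\begin{document}

\title[Split bundles and Frobenius instability loci]
{Split bundles and the dimensions of the Frobenius instability loci for vector bundles on curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{moduli of vector bundles, Frobenius pullback, Verschiebung,
indeterminacy locus, dimension, Hecke curve}
\subjclass[2020]{Primary 14H60; Secondary 14D23, 14G17}


\begin{abstract}
Let $X$ be a smooth projective curve of genus $g\ge 2$ over an algebraically closed field, and let $r\ge 2$. We prove that every closed substack of codimension at most $(r-1)g$ in the moduli stack of $\SL_r$-bundles on $X$ contains a direct sum of line bundles of degree $0$.
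In characteristic $p>0$, we deduce that the semistable bundles of rank $r$ and degree $0$ whose $n$th Frobenius pullback is not semistable form a locus of dimension $(r^2-r+1)(g-1)-(r-1)$ in their moduli space. For $n=1$, this settles a conjecture of Joshi and Pauly. The formula holds for every curve and all $p,n,r$, except when $g=p^n=2$ and $r\ge 3$, where the dimension is smaller and is also computed.
We identify this locus with the indeterminacy locus of the $n$th iterated Verschiebung, and find the largest dimension of a complete subvariety consisting of strongly semistable bundles.
\end{abstract}
\maketitle

\section{Introduction}\label{sec:intro}

\subsection{Moduli of vector bundles and the iterated Verschiebung}\label{sec:form}

Let $X$ be a smooth connected projective curve of genus $g\ge 2$ over an algebraically closed field $k$. For $r\ge 1$, let $\cB_r=\cB_r(X)$ be the stack of vector bundles of rank $r$ and degree $0$ on $X$, and let $\cS_r$ be the stack of $\SL_r$-bundles, that is, of rank $r$ bundles $E$ with an isomorphism $\det E\cong\cO_X$. Both stacks are smooth and irreducible. The semistable locus $\cB_r^{\ss}$ maps onto the projective moduli space $\rM_r=\rM_r(X)$, and
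\begin{gather*}
 \dim\cB_r=r^2(g-1),\qquad \dim\rM_r=r^2(g-1)+1.
\end{gather*}
This map is a $\bG_m$-gerbe over the stable locus $\rM_r^{\s}$ (see \cite{Seshadri82,Hoffmann10}). The codimension of a closed subset always means the least codimension of its irreducible components. We call a bundle \emph{split} if it is a direct sum of line bundles of degree $0$.

Suppose that $\Char k=p>0$. For $n\ge 1$, let $F_n:X_n\to X$ be the $n$th relative Frobenius morphism with target $X$, so that $X_n=X^{(p^{-n})}$ and $\deg F_n=p^n$. Since semistability is an open condition,
\begin{gather*}
 \cJ_{r,n}:=\{E\in\cB_r: F_n^*E\text{ is not semistable}\}
\end{gather*}
is closed in $\cB_r$. A semistable bundle is in $\cJ_{r,n}$ if and only if $F_n^*$ destabilizes one of its Jordan--H\"older factors. Hence $\cJ_{r,n}\cap\cB_r^{\ss}$ is the preimage of a closed subset
\begin{gather*}
 J_{r,n}\subset\rM_r,
\end{gather*}
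the $n$th \emph{Frobenius instability locus}. We put $J_{r,n}^{\s}:=J_{r,n}\cap\rM_r^{\s}$. These loci increase with $n$, and the semistable bundles outside all of them are called \emph{strongly semistable}. The $n$th \emph{iterated Verschiebung}
\begin{gather*}
 V_{r,n}:\rM_r(X)\dashrightarrow\rM_r(X_n),\quad E\mapsto F_n^*E,
\end{gather*}
is regular outside $J_{r,n}$.

\subsection{Dimensions of the Frobenius instability loci}\label{sec:mainresults}

Gieseker \cite{Gieseker73} gave examples of stable bundles destabilized by Frobenius, and Lange--Pauly \cite{LP08} showed that $J_{2,1}\ne\emptyset$ for every $X$. The equality $\dim J_{2,1}=3g-4$ is due to Joshi--Ramanan--Xia--Yu \cite{JRXY06} when $p=2$, and to Mochizuki when $p$ is odd and $X$ is general (\cite{Mochizuki99}, see also \cite{Osserman07}). Joshi--Pauly \cite{JP15} showed that the components of $J_{2,1}$ containing a dormant oper have dimension $3g-4$. In higher rank, Li \cite{Li16} computed the dimensions of all Frobenius strata when $(p,g,r)=(3,2,3)$, and Cao--Su \cite{CS25} proved by a dimension estimate that a general bundle of any rank and degree is not destabilized.

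For $p>r(r-1)(r-2)(g-1)$, Joshi--Pauly \cite{JP15} covered $J_{r,1}^{\s}$ by the Quot schemes of the bundles $(F_1)_*Q$, where $Q$ runs through the stable bundles of degree $-1$ and rank $m<r$. The expected dimension of the $m$th family of Quot schemes is $(r^2-rm+m^2)(g-1)-(r-1)$, the maximum of which is
\begin{gather*}
 d_r:=(r^2-r+1)(g-1)-(r-1)=\dim\rM_r-\bigl((r-1)g+1\bigr).
\end{gather*}
They conjectured in \cite{JP20} that $\dim J_{r,1}=d_r$. Our main theorem computes $\dim J_{r,n}$ for every curve, every characteristic, and every iterate.

\begin{mainth}\label{th:main}
Let $\Char k=p>0$, $r\ge 2$, and $n\ge 1$.
\begin{enumerate}[(i)]
\item\label{item:upper} We have $\codim_{\cB_r}\cJ_{r,n}\ge(r-1)g+1$ and $\dim J_{r,n}\le d_r$.
\item\label{item:equal} If $(g,p^n)\ne(2,2)$ or $r=2$, then
\begin{gather*}
 \dim J_{r,n}=\dim J_{r,n}^{\s}=(r^2-r+1)(g-1)-(r-1).
\end{gather*}
\item\label{item:exc} If $(g,p^n)=(2,2)$, then $J_{3,1}^{\s}=\emptyset$, $\dim J_{3,1}=4$, and
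\begin{gather*}
 \dim J_{r,1}=\dim J_{r,1}^{\s}=r^2-3r+5\quad\text{for every }r\ge 4.
\end{gather*}
\end{enumerate}
\end{mainth}

The main point is the upper bound. Its proof uses very little about Frobenius, namely that $\cJ_{r,n}$ is closed, is invariant under twisting by line bundles of degree $0$, and contains no split bundle. It rests on the following theorem.

\begin{mainth}\label{th:split}
Let $k$ be of any characteristic and $r\ge 2$. Every non-empty closed substack of $\cS_r$ of codimension at most $(r-1)g$ contains a split bundle.
\end{mainth}

The bound is optimal, since the non-semistable bundles have codimension $(r-1)g+1$. Theorem \ref{th:split} applies to other loci too. For example, the bundles $E\in\cS_r$ without a theta divisor, that is, with $H^0(E\otimes L)\ne 0$ for all $L\in\Pic^{g-1}(X)$, form a closed set containing no split bundle, so they have codimension greater than $(r-1)g$.

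To prove Theorem \ref{th:split}, we show that an irreducible closed substack of codimension $c$ has a positive intersection number with a product of $c$ Hecke curves. On the other hand, this product and the abelian variety of split bundles both annihilate all the Atiyah--Bott generators of $H^*(\cS_r)$ except for one and the same class of degree $2$.

The split bundles form a complete $rg$-dimensional subvariety of $\rM_r$ consisting of strongly semistable bundles. There is no larger one.

\begin{mainth}\label{th:complete}
Let $\Char k=p>0$ and $r\ge 2$. Every closed subvariety of $\rM_r$ of dimension greater than $rg$ meets $J_{r,n}$ for all large $n$. Hence the largest dimension of a closed subvariety of $\rM_r$ consisting of strongly semistable bundles is $rg$.
\end{mainth}

Theorem \ref{th:main} also gives the dimension of the indeterminacy locus of $V_{r,n}$, by the following corollary. For $n=1$, compare Osserman \cite[Appendix A]{Osserman06}.

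\begin{maincoro}\label{th:indet}
For every $r\ge 2$ and $n\ge 1$, the indeterminacy locus of $V_{r,n}$ is $J_{r,n}$.
\end{maincoro}

Section \ref{sec:background} states the known results that we use, and Section \ref{sec:key} treats the two families of bundles mentioned above. Theorems \ref{th:split} and \ref{th:main}(\ref{item:upper}) are proved in Section \ref{sec:upper}, and the rest of Theorem \ref{th:main} in Sections \ref{sec:lower} and \ref{sec:exceptional}. Theorem \ref{th:complete} and Corollary \ref{th:indet} are proved in Section \ref{sec:last}. The Appendix recalls the construction of cycle classes on $\cS_r$.

\section{Background}\label{sec:background}

Fix a prime $\ell\ne\Char k$. We write $H^*$ for cohomology with coefficients in $\overline{\bQ}_\ell$ when no coherent sheaf is indicated, and we omit Tate twists. Let $\omega\in H^2(X)$ be the class of a point, and let $\pi$ denote the projection from a product with a curve onto the other factor.

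\subsection{The Atiyah--Bott classes and cycle classes}
Let $\cE$ be the universal bundle on $X\times\cS_r$, and let $\epsilon_1,\ldots,\epsilon_{2g}$ be a basis of $H^1(X)$. For $2\le j\le r$, write
\begin{gather*}
 c_j(\cE)=1\otimes a_j+\sum_{i=1}^{2g}\epsilon_i\otimes b_j^i+\omega\otimes f_j .
\end{gather*}
The following is due to Atiyah--Bott \cite{AB83} over $\mathbb{C}$, and to Heinloth--Schmitt \cite{HS10} in every characteristic.

\begin{theorem}\label{th:AB}
The ring $H^*(\cS_r)$ is the free graded-commutative algebra on the classes $a_j$, $b_j^i$, $f_j$.
\end{theorem}

We need two standard properties of cycle classes, which are verified in the Appendix.

\begin{lemma}\label{th:cycle}
An integral closed substack $Z\subset\cS_r$ of codimension $c\ge 1$ has a class $[Z]\in H^{2c}(\cS_r)$ with the following properties, for every morphism $\phi:T\to\cS_r$ from a smooth projective variety $T$.
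\begin{enumerate}[(i)]
\item\label{item:disjoint} If $\phi^{-1}(Z)=\emptyset$, then $\phi^*[Z]=0$.
\item\label{item:positive} If $\dim T=c$ and $\phi^{-1}(Z)$ is finite and non-empty, then $\int_T\phi^*[Z]$ is a positive integer.
\end{enumerate}
\end{lemma}

Let $\kappa(Z)$ be the coefficient of the monomial $f_2^c$ in $[Z]$. Suppose that the family $\cE_T$ on $X\times T$ given by $\phi:T\to\cS_r$ has total Chern class $1+\omega\otimes\eta$, where $\eta\in H^2(T)$. Then $\phi^*$ sends $f_2$ to $\eta$ and all the other generators to $0$. Thus
\begin{gather}
 c(\cE_T)=1+\omega\otimes\eta\quad\Longrightarrow\quad\phi^*[Z]=\kappa(Z)\,\eta^c.\label{eq:kappa}
\end{gather}

\subsection{Filtered bundles}
The stack of coherent sheaves of given rank $\rho$ and given degree on a curve of genus $g$ is smooth and irreducible of dimension $\rho^2(g-1)$. The stack of exact sequences $0\to S\to V\to Q\to 0$ is smooth over the stack of pairs $(S,Q)$, with irreducible fibers of dimension $-\chi(Q,S)$; see \cite[Appendix]{Hoffmann10}.

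Consider rank $r$ bundles with an increasing filtration by subbundles whose $i$th graded piece has rank $r_i$ and degree $\delta_i$. By the above, their stack is smooth over the product of the stacks of the graded pieces, and has dimension
\begin{gather}
 r^2(g-1)-\sum_{i<j}\bigl(r_ir_j(g-1)+r_j\delta_i-r_i\delta_j\bigr).\label{eq:flag}
\end{gather}
Forgetting the filtration is a representable morphism, so it does not increase dimensions.

For $1\le m<r$, set
\begin{gather*}
 \gamma_{r,m}:=m(r-m)(g-1)+r,\quad\text{so that}\quad\gamma_{r,1}=(r-1)g+1.
\end{gather*}

\begin{lemma}\label{th:HN}
Let $Y$ be a smooth projective curve of genus $g$. The set $\cL_{r,m}\subset\cB_r(Y)$ of bundles having a quotient bundle of rank $m$ and negative degree is closed and irreducible of codimension $\gamma_{r,m}$.
\end{lemma}

\begin{proof}
A bundle $V$ is in $\cL_{r,m}$ if and only if it has a subsheaf $S$ of rank $r-m$ and degree $1$. The stack of such pairs $(V,S)$ is a relative Quot scheme, so it is proper over $\cB_r(Y)$. It is open in a stack of exact sequences, so it is irreducible, and its dimension is $r^2(g-1)-\gamma_{r,m}$ by \eqref{eq:flag}. On the dense open set where $S$ and $V/S$ are semistable bundles, $S\subset V$ is the Harder--Narasimhan filtration, and so is determined by $V$.
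\end{proof}

\subsection{The Frobenius morphism}\label{sec:frob}
Let $\Char k=p>0$. The bundle $F_1^*E$ has a canonical connection $\nabla$ of $p$-curvature zero. For a subbundle $S\subset F_1^*E$, it induces the $\cO_{X_1}$-linear second fundamental form
\begin{gather*}
 \theta_S:S\to(F_1^*E/S)\otimes K_{X_1}.
\end{gather*}
By Cartier's theorem \cite[Theorem 5.1]{Katz70}, $\theta_S=0$ if and only if $S$ is the pullback of a subbundle of $E$. In particular, $\theta_S\ne 0$ when $E\in\cB_r^{\ss}$ and $\deg S>0$. For $r=2$, this gives $\deg S\le g-1$.

We use two further results. There is a stable bundle of rank $2$ and trivial determinant whose pullback under $F_1$ is not semistable (Lange--Pauly \cite{LP08}). The direct image of a stable bundle under $F_1$, and hence under $F_n$, is stable (Sun \cite{Sun08}).

\subsection{The determinant line bundle}\label{sec:det}
Fix $L_0\in\Pic^{g-1}(X)$, and let $\lambda$ be the line bundle on $\cB_r$ with fibers $\det R\Gamma(E\otimes L_0)^{-1}$. Some positive power of $\lambda$ has finitely many sections whose common zero set is $\cB_r\setminus\cB_r^{\ss}$, and restricts on $\cB_r^{\ss}$ to the pullback of an ample line bundle on $\rM_r$ (Faltings \cite{Faltings93}). By Grothendieck--Riemann--Roch, for a family $\cE_T$ over a smooth variety $T$,
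\begin{gather}
 c_1(\lambda)=-\pi_*\ch_2(\cE_T)\quad\text{in }H^2(T).\label{eq:lambda}
\end{gather}

\section{Key computations of characteristic classes}\label{sec:key}

In this section, $\Char k$ is arbitrary and $r\ge 2$. We first consider products of the Hecke curves of Narasimhan--Ramanan \cite{NR78}.

Let $D=x_1+\cdots+x_c$ be a sum of $c\ge 1$ distinct points of $X$. Let $\cA_D$ be the stack of pairs $a=(E_-\subset E_+)$ of rank $r$ bundles such that $E_+/E_-$ is a locally free $\cO_D$-module of rank $2$, together with an isomorphism $\det E_-\cong\cO_X(-D)$. Choosing a line in each $(E_+/E_-)|_{x_i}$ amounts to choosing a bundle $E$ between $E_-$ and $E_+$ such that $E/E_-\cong\cO_D$. The canonical isomorphism $\det E\cong(\det E_-)(D)$, which also holds in families, makes $E$ an $\SL_r$-bundle. Writing $\cH_D$ for the stack of such triples $E_-\subset E\subset E_+$, we get morphisms
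\begin{gather*}
 \cS_r\xleftarrow{\ \alpha\ }\cH_D\xrightarrow{\ \beta\ }\cA_D .
\end{gather*}
The morphism $\beta$ is a product of $c$ $\bP^1$-bundles.

Given $E$, the sheaves $E_+(-D)$ and $E_-$ lie between $E(-D)$ and $E$. They correspond to a line $l_i$ and a hyperplane $H_i$ in each fiber $E|_{x_i}$, subject only to $l_i\subset H_i$. So $\alpha$ is a product of flag bundles, and in particular is smooth. For $a\in\cA_D(k)$, we write
\begin{gather*}
 \phi_a:T_a\cong(\bP^1)^c\to\cS_r
\end{gather*}
for the restriction of $\alpha$ to the fiber $T_a$ of $\beta$ over $a$.

\begin{lemma}\label{th:hecke}
Let $Z\subset\cS_r$ be an integral closed substack of codimension $c\ge 1$. Then there are $D$ and $a\in\cA_D(k)$ as above such that $\phi_a^{-1}(Z)$ is finite and non-empty.
\end{lemma}

\begin{proof}
Pick a smooth point $E\in Z(k)$. The first order deformations of $E$ in $\cS_r$ are classified by $H^1(X,\fsl(E))$, where $\fsl(E)$ is the sheaf of trace zero endomorphisms. Those which stay in $Z$ form a subspace $T_EZ$ of codimension $c$.

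For $x\in X$ with a local parameter $t$, and $\nu\in\fsl(E|_x)$, let $v(x,\nu)$ be the image of $t^{-1}\nu$ under the coboundary map $\fsl(E)(x)|_x\to H^1(X,\fsl(E))$. We claim that the classes $v(x,\nu)$ with $\nu$ nilpotent of rank $1$ span $H^1(X,\fsl(E))$, even if $x$ is required to avoid a given finite set. Indeed, $H^1(X,\fsl(E)(D'))=0$ for every reduced divisor $D'$ of large degree, so the coboundary maps at the points of $D'$ are jointly surjective. Moreover, $\fsl_r$ is spanned in every characteristic by the rank $1$ nilpotent matrices $e_{ij}$ and $e_{ii}-e_{jj}-e_{ij}+e_{ji}$, $i\ne j$. This proves the claim.

We can therefore choose, one after another, distinct points $x_1,\ldots,x_c$ and rank $1$ nilpotents $\nu_i\in\fsl(E|_{x_i})$ such that the classes $v(x_i,\nu_i)$ are linearly independent modulo $T_EZ$. The flags $l_i:=\operatorname{im}\nu_i\subset H_i:=\ker\nu_i$ give a point $(E_-\subset E\subset E_+)$ of $\cH_D$. Let $a_0$ be its image in $\cA_D$.

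Near $x_i$, choose a basis $u_1,\ldots,u_r$ of $E$ in which $\nu_iu_2=u_1$ and $\nu_iu_j=0$ for $j\ne 2$, and extend $\nu_i$ by the same formulas. Then
\begin{gather*}
 E_-=\langle u_1,tu_2,u_3,\ldots,u_r\rangle\quad\text{and}\quad
 E_+=\langle t^{-1}u_1,u_2,u_3,\ldots,u_r\rangle .
\end{gather*}
So an affine coordinate $s$ on the $i$th factor of $T_{a_0}$ parametrizes the lattices
\begin{gather*}
 \langle u_1,\,u_2+st^{-1}u_1,\,u_3,\ldots,u_r\rangle=(1+st^{-1}\nu_i)E,
\end{gather*}
and the Kodaira--Spencer class of this family at $s=0$ is $\pm v(x_i,\nu_i)$. Hence the scheme $\phi_{a_0}^{-1}(Z)$ has zero tangent space at $E$, and $E$ is an isolated point of it.

Now take a smooth morphism $A\to\cA_D$ from an irreducible variety $A$, with a point over $a_0$. Then $H_A:=\cH_D\times_{\cA_D}A$ is smooth and projective over $A$ of relative dimension $c$, and is smooth over $\cS_r$. So the preimage $Z_A\subset H_A$ of $Z$ is proper over $A$ and has pure dimension $\dim A$. Some component of $Z_A$ has a point which is isolated in its fiber over $A$. This component is generically finite onto its image, and so maps onto $A$. Thus all fibers of $Z_A\to A$ are non-empty, and a general one is finite since $\dim Z_A=\dim A$.
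\end{proof}

\begin{proposition}\label{th:kappa}
For every integral closed substack $Z\subset\cS_r$ of codimension $c\ge 1$, $\kappa(Z)$ is a positive rational number.
\end{proposition}

\begin{proof}
Take $a=(E_-\subset E_+)$ as in Lemma \ref{th:hecke}. The family $\cE_a$ on $X\times T_a$ fits in an exact sequence
\begin{gather*}
 0\to E_-\boxtimes\cO_{T_a}\to\cE_a\to\bigoplus_{i=1}^c\cO_{x_i}\boxtimes\cO_i(-1)\to 0,
\end{gather*}
where $\cO_i(-1)$ is the tautological line bundle of the $i$th factor. Put $h_i:=c_1(\cO_i(1))$ and $h:=\sum_ih_i$. As $\deg E_-=-c$, we get
\begin{gather*}
 \ch(\cE_a)=(r-c\,\omega)\otimes 1+\sum_{i=1}^c\omega\otimes(1-h_i)=r-\omega\otimes h,
\end{gather*}
so $c(\cE_a)=\exp(\omega\otimes h)=1+\omega\otimes h$. By \eqref{eq:kappa},
\begin{gather*}
 \int_{T_a}\phi_a^*[Z]=\kappa(Z)\int_{T_a}h^c=c!\,\kappa(Z).
\end{gather*}
The left hand side is a positive integer by Lemma \ref{th:cycle}(\ref{item:positive}).
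\end{proof}

We turn to split bundles. Consider the abelian variety
\begin{gather*}
 P:=\{(L_1,\ldots,L_r)\in\Pic^0(X)^r:L_1\otimes\cdots\otimes L_r\cong\cO_X\}\cong\Pic^0(X)^{r-1}
\end{gather*}
of dimension $(r-1)g$. Fix $x_0\in X$, and let $\cP$ be the Poincar\'e bundle on $X\times\Pic^0(X)$ which is trivial along $x_0$. Let $\cP_i$ be its pullback to $X\times P$ under the $i$th projection. By the seesaw theorem, $\bigotimes_i\cP_i$ is trivial. So $\cE_P:=\bigoplus_i\cP_i$ defines a morphism $\psi:P\to\cS_r$.

\begin{lemma}\label{th:abelian}
We have $c(\cE_P)=1+\omega\otimes\eta$, where $\eta\in H^2(P)$ is an ample class.
\end{lemma}

\begin{proof}
By the normalization of $\cP$, each $\xi_i:=c_1(\cP_i)$ lies in $H^1(X)\otimes H^1(P)$. A product of three such classes vanishes because $H^3(X)=0$. Since $\sum_i\xi_i=0$, it follows that
\begin{gather*}
 c(\cE_P)=\prod_i(1+\xi_i)=1-\frac12\sum_i\xi_i^2,\quad\text{where}\quad\xi_i^2\in H^2(X)\otimes H^2(P).
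\end{gather*}
By \eqref{eq:lambda} in rank $1$, we have $-\xi_i^2/2=\omega\otimes\vartheta_i$, where $\vartheta_i$ is the pullback of the theta class under the $i$th projection. The sum $\eta:=\sum_i\vartheta_i$ is the restriction to $P$ of an ample class on $\Pic^0(X)^r$.
\end{proof}

\section{Proofs of Theorem \ref{th:split} and Theorem \ref{th:main}(\ref{item:upper})}\label{sec:upper}

\subsection{Proof of Theorem \ref{th:split}}
Passing to a component, we may assume that the given substack $Z$ is integral of codimension $c\le(r-1)g$. If $c=0$, then $Z=\cS_r$. Otherwise, \eqref{eq:kappa} and Lemma \ref{th:abelian} give
\begin{gather*}
 \psi^*[Z]=\kappa(Z)\,\eta^c\quad\text{in }H^{2c}(P).
\end{gather*}
Here $\kappa(Z)\ne 0$ by Proposition \ref{th:kappa}, and $\eta^c\ne 0$ because $\eta$ is ample and $c\le\dim P$. So $\psi^{-1}(Z)\ne\emptyset$ by Lemma \ref{th:cycle}(\ref{item:disjoint}). \qed

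\subsection{Proof of Theorem \ref{th:main}(\ref{item:upper})}
From now on, $\Char k=p>0$. Let $\cJ'$ be the preimage of $\cJ_{r,n}$ in $\cS_r$. The pullback of a split bundle under $F_n$ is split, hence semistable. So $\codim_{\cS_r}\cJ'\ge(r-1)g+1$ by Theorem \ref{th:split}.

The tensor product $\cS_r\times\cB_1\to\cB_r$ is the base change of the $r$th power map $\cB_1\to\cB_1$ along $\det:\cB_r\to\cB_1$. It is therefore flat and surjective, and it pulls $\cJ_{r,n}$ back to $\cJ'\times\cB_1$. Hence $\codim_{\cB_r}\cJ_{r,n}\ge(r-1)g+1$, and in particular
\begin{gather*}
 \dim J_{r,n}^{\s}\le d_r.
\end{gather*}

Every point of $J_{r,n}\setminus J_{r,n}^{\s}$ is in the image of the direct sum map $J_{\rho,n}^{\s}\times\rM_{r-\rho}\to\rM_r$ for some $2\le\rho<r$. Thus
\begin{gather}
 \dim\bigl(J_{r,n}\setminus J_{r,n}^{\s}\bigr)\le\max_{2\le\rho<r}\bigl(\dim J_{\rho,n}^{\s}+(r-\rho)^2(g-1)+1\bigr).\label{eq:sss}
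\end{gather}
Since $2\rho(g-1)-g\ge 3g-4\ge 2$, we have
\begin{gather*}
 d_\rho+(r-\rho)^2(g-1)+1=d_r-(r-\rho)\bigl(2\rho(g-1)-g\bigr)+1<d_r,
\end{gather*}
and therefore $\dim J_{r,n}\le d_r$. \qed

\section{Proof of Theorem \ref{th:main}(\ref{item:equal}): the non-exceptional cases}\label{sec:lower}

The pullback $F_n^*:\cB_r(X)\to\cB_r(X_n)$ is a morphism between smooth stacks. Applying the dimension inequality for intersections in a smooth variety to smooth charts, and using Lemma \ref{th:HN}, we see that
\begin{gather}
 \text{every component of }\{E\in\cB_r:F_n^*E\in\cL_{r,m}\}\text{ has codimension}\le\gamma_{r,m}.\label{eq:expected}
\end{gather}
So we have to find components which contain stable bundles. The next lemma reduces this to small ranks.

\begin{lemma}\label{th:propagate}
Let $1\le m<r_0$ satisfy $(r_0-m)(g-1)\ge 2$. Assume that
\begin{enumerate}[(a)]
\item $J_{\rho,n}^{\s}$ has codimension at least $\gamma_{\rho,m}$ in $\rM_\rho^{\s}$ for every $\rho\ge r_0$, and
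\item some stable bundle $E_0\in\cB_{r_0}$ satisfies $F_n^*E_0\in\cL_{r_0,m}$.
\end{enumerate}
Then $J_{r,n}^{\s}$ has codimension exactly $\gamma_{r,m}$ in $\rM_r^{\s}$ for every $r\ge r_0$.
\end{lemma}

\begin{proof}
Let $C$ be a component of $\{E\in\cB_r^{\ss}:F_n^*E\in\cL_{r,m}\}$ containing $E_0\oplus\cO_X^{\oplus(r-r_0)}$. Its codimension is at most $\gamma_{r,m}$ by \eqref{eq:expected}. Each member of $C$ has a Jordan--H\"older factor in $J_{\rho,n}^{\s}$ for some $\rho\le r$. It suffices to exclude $\rho<r$ for a general member of $C$.

The semistable bundles having such a factor with $\rho<r_0$ form a closed set, namely the preimage of the union of the images in $\rM_r$ of the projective schemes $J_{\rho,n}\times\rM_{r-\rho}$, $\rho<r_0$. This set does not contain $E_0\oplus\cO_X^{\oplus(r-r_0)}$, so it does not contain a general member of $C$.

Let $r_0\le\rho<r$. A bundle with a factor in $J_{\rho,n}^{\s}$ has a filtration with at most three graded pieces, all of degree $0$, one of which is this factor. By \eqref{eq:flag} and (a), such bundles lie in a constructible set of codimension at least
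\begin{gather*}
 \rho(r-\rho)(g-1)+\gamma_{\rho,m}=\gamma_{r,m}+(r-\rho)\bigl((\rho-m)(g-1)-1\bigr)>\gamma_{r,m}.
\end{gather*}
This set does not contain a general member of $C$ either.
\end{proof}

By Subsection \ref{sec:frob}, we can fix a stable bundle $E_2$ of rank $2$ and trivial determinant with an exact sequence
\begin{gather*}
 0\to L\to F_1^*E_2\to L^{-1}\to 0,\qquad\deg L>0.
\end{gather*}
A quotient of negative degree pulls back to a quotient of negative degree, so $F_n^*E_2\in\cL_{2,1}$ for every $n\ge 1$. In genus $2$, we also need a bundle of rank $3$.

\begin{lemma}\label{th:rankthree}
If $g=2$ and $p^n>2$, then some stable bundle $E\in\cB_3$ satisfies $F_n^*E\in\cL_{3,1}$.
\end{lemma}

\begin{proof}
It is enough to treat $n=1$ when $p$ is odd, and $n=2$ when $p=2$.

Suppose that $p$ is odd, and let $E:=\Sym^2E_2$. Then $F_1^*E$ has a filtration with graded pieces $L^2,\cO_{X_1},L^{-2}$, so it lies in $\cL_{3,1}$. The connection induces maps $L^2\to K_{X_1}$ and $\cO_{X_1}\to L^{-2}\otimes K_{X_1}$ between consecutive pieces, which are non-zero multiples of $\theta_L\ne 0$. So the kernel of $F_1^*E\to L^{-2}$ contains no non-zero $\nabla$-invariant subsheaf. It follows that every line subbundle of $E$ has negative degree. As $E$ is self-dual, the same holds for the subbundles of rank $2$, and $E$ is stable.

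Suppose that $p=n=2$. Pick a line bundle $N$ of degree $-1$ on $X_2$, and set $W:=(F_2)_*N$. This is a stable bundle of rank $4$ and degree $2$, so its rank $2$ subsheaves have degree $\le 0$. Its rank $1$ subsheaves have negative degree by adjunction. Hence every subsheaf $E\subset W$ of rank $3$ and degree $0$ is semistable, and $F_2^*E\in\cL_{3,1}$, again by adjunction. Such an $E$ is stable unless it contains a subsheaf $G$ of rank $2$ and degree $0$. We show that a stable one exists by counting dimensions in three steps.

First, the subsheaves $E$ form a family of dimension $3$. Indeed, duality for $F_2$ gives
\begin{gather*}
 \Hom(W,N')=H^0\bigl(X_2,\,N^{-1}\otimes K_{X_2}\otimes F_2^*(N'\otimes K_X^{-1})\bigr)
\end{gather*}
for every line bundle $N'$ on $X$, and the line bundle on the right has degree $4\deg N'-5$. So $\Hom(W,N')$ vanishes if $\deg N'\le 1$, and has dimension $2$ if $\deg N'=2$. Hence each $W/E$ is a line bundle, and the Quot scheme of the subsheaves $E$ maps onto $\Pic^2(X)$ with fibers $\bP^1$.

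Second, the subsheaves $G\subset W$ of rank $2$ and degree $0$ form a family of dimension $\le 1$. Each $G$ lies in $J_{2,2}$. This locus has dimension $\le 2$ by Theorem \ref{th:main}(\ref{item:upper}), so it consists of finitely many orbits under $\Pic^0(X)$. Write $G\cong G_0\otimes L'$, where $G_0$ is one of finitely many representatives and $L'\in\Pic^0(X)$. By the bound $\deg S\le g-1$ in Subsection \ref{sec:frob}, the destabilizing quotient $N_0$ of $F_2^*G_0$ has degree $-1$ if $F_1^*G_0$ is semistable, and degree $-2$ otherwise. The inclusion $G\to W$ is adjoint to a map that factors through a non-zero map $N_0\otimes F_2^*L'\to N$. The zero divisor of the latter has degree $\le 1$, and it determines $L'$ and the subsheaf $G\subset W$ up to finitely many choices.

Third, for a fixed $G$, the subsheaves $E$ containing $G$ form a family of dimension $\le 1$. This family is a Quot scheme of the bundle $W/G$. Its tangent space at $E$ is the space of sections of the degree $2$ line bundle $(W/E)^2\otimes\det(W/G)^{-1}$, and has dimension $1$ unless this line bundle is $K_X$. The latter happens for only finitely many isomorphism classes of $W/E$, each of which accounts for at most a $\bP^1$.

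So the non-stable subsheaves $E$ form a family of dimension $\le 2<3$.
\end{proof}

We now finish the proof of Theorem \ref{th:main}(\ref{item:equal}). By part (\ref{item:upper}), we only need $\dim J_{r,n}^{\s}\ge d_r$, and assumption (a) of Lemma \ref{th:propagate} holds for $m=1$. For $r=2$, apply \eqref{eq:expected} at $E_2$. For $g\ge 3$, apply Lemma \ref{th:propagate} with $(m,r_0)=(1,2)$ and $E_0=E_2$. For $g=2$, $p^n>2$, and $r\ge 3$, apply it with $(m,r_0)=(1,3)$ and the bundle in Lemma \ref{th:rankthree}. \qed

\section{Proof of Theorem \ref{th:main}(\ref{item:exc}): the exceptional cases}\label{sec:exceptional}

Let $g=p=2$ and $n=1$, and write $F=F_1$. Note that $\gamma_{r,2}=3r-4$ and $\dim\rM_r=r^2+1$. As in \cite{JRXY06}, we describe the destabilized bundles by means of direct images under $F$.

\begin{proposition}\label{th:two}
We have $J_{3,1}^{\s}=\emptyset$. For $r\ge 4$, $J_{r,1}^{\s}$ has codimension at least $3r-4$ in $\rM_r^{\s}$.
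\end{proposition}

\begin{proof}
Let $r\ge 3$ and $E\in J_{r,1}^{\s}$, and pick a subbundle $S\subset F^*E$ of degree $\sigma\ge 1$. Let $b\ge 1$ be the generic rank of $\theta_S$. Let $t$ be a separating element of the function field of $X_1$, and let $\partial:=\nabla(d/dt)$ act on the generic fiber of $F^*E$. Since $p=2$, we have $\partial^2=0$.

Let $S_0\subset S\subset S_1$ be the subbundles with generic fibers $S\cap\partial^{-1}S$ and $S+\partial S$, which correspond to the kernel and the image of $\theta_S$. Both are preserved by $\partial$, so $S_i=F^*E_i$ for subbundles $E_0\subset E_1\subset E$. The bundles $S/S_0$ and $Q:=S_1/S$ have rank $b$, so $G:=E_1/E_0$ has rank $2b$. Every $\nabla$-invariant subsheaf of $S$ lies in $S_0$. Hence the map $G\to F_*Q$ adjoint to the surjection $F^*G\to Q$ is injective.

Let $\rho_0$ and $\rho_1$ be the ranks of $E_0$ and $E/E_1$, and put $e_i:=-\deg E_i$. As $E$ is stable, $e_i\ge 0$, and $e_i=0$ only if $\rho_i=0$. We have $\deg G=e_0-e_1$ and $\deg F_*Q=\deg Q+b=b-\sigma-2e_1$. So the colength of $G$ in $F_*Q$ is
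\begin{gather}
 b-\sigma-e_0-e_1\ge 0.\label{eq:colength}
\end{gather}
If $b=1$, this forces $\rho_0=\rho_1=0$ and $r=2$. Therefore $2\le b\le r/2$, which is impossible for $r=3$.

By \eqref{eq:colength}, the numerical invariants take finitely many values, so we may fix them. The pairs $(Q,G\subset F_*Q)$ form a stack of dimension
\begin{gather*}
 b^2+2b(b-\sigma-e_0-e_1)=(2b)^2-\bigl(b^2+2b(\sigma+e_0+e_1)\bigr).
\end{gather*}
For the filtration $E_0\subset E_1\subset E$, the sum in \eqref{eq:flag} equals
\begin{gather*}
 2b(\rho_0+\rho_1)+\rho_0\rho_1-(2b+\rho_0)e_0-(2b+\rho_1)e_1.
\end{gather*}
Hence the stack of the data $(E_0\subset E_1\subset E,\ F^*G\twoheadrightarrow Q)$, which is representable over $\cB_r$, has dimension at most $r^2-\Delta$, where
\begin{gather*}
 \Delta:=b^2+2b\sigma+\rho_0\rho_1+\rho_0(2b-e_0)+\rho_1(2b-e_1).
\end{gather*}
Finally, $e_i\le b-1$ by \eqref{eq:colength}, and $\rho_0+\rho_1=r-2b$. So
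\begin{gather*}
 \Delta\ge b^2+2b+(r-2b)(b+1)=r+b(r-b)\ge 3r-4,
\end{gather*}
as required.
\end{proof}

Let $Q_0$ be a stable bundle of rank $2$ and degree $-2$ on $X_1$. Then $F_*Q_0$ is stable of rank $4$ and degree $0$, and the surjection $F^*F_*Q_0\to Q_0$ shows that $F^*F_*Q_0\in\cL_{4,2}$. By Proposition \ref{th:two} and Lemma \ref{th:propagate} with $(m,r_0)=(2,4)$, we get
\begin{gather*}
 \dim J_{r,1}^{\s}=(r^2+1)-(3r-4)=r^2-3r+5\quad\text{for every }r\ge 4.
\end{gather*}
In \eqref{eq:sss}, the term $\rho=2$ equals $r^2-4r+7$, the term $\rho=3$ is absent, and a term $\rho\ge 4$ equals $r^2-3r+6-(r-\rho)(2\rho-3)$. All of them are less than $r^2-3r+5$, so $\dim J_{r,1}=\dim J_{r,1}^{\s}$ for $r\ge 4$.

Since $J_{3,1}^{\s}=\emptyset$, the locus $J_{3,1}$ is the image of $J_{2,1}\times\rM_1$ under the direct sum map, which is injective there. Its dimension is $2+2=4$. This completes the proof of Theorem \ref{th:main}. \qed

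\section{Proofs of Theorem \ref{th:complete} and Corollary \ref{th:indet}}\label{sec:last}

\subsection{Proof of Theorem \ref{th:complete}}
We apply a relation of Mumford's type (see \cite[\S9]{AB83}) to all the Frobenius pullbacks at once. Put $e:=rg+1$. Since the loci $J_{r,n}$ increase with $n$, it suffices to show that no irreducible closed subvariety $T\subset\rM_r$ of dimension $e$ misses all of them. Suppose that $T$ does.

We first lift $T$ to a family of bundles. The stable bundles $E'$ of rank $r$ and degree $1$ have a smooth projective fine moduli space. Let $B$ be the projective bundle over it which parametrizes the subsheaves $E\subset E'$ with $E'/E\cong\cO_{x_0}$, and let $\cE_B$ be the family of these subsheaves. Each $E$ is semistable, because the subsheaves of $E'$ of smaller rank have degree $\le 0$. The stack of all such pairs $E\subset E'$, with no stability condition, is a projective bundle over $\cB_r$, and the pairs with $E'$ stable are dense in it. So $B\to\rM_r$ is dominant, hence surjective. Choose a closed subvariety $T'\subset B$ which maps generically finitely onto $T$. By Subsection \ref{sec:det},
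\begin{gather}
 \int_{T'}c_1(\lambda)^e>0.\label{eq:big}
\end{gather}

Pick a point $y\in X_n$, and consider the class $\cR_n:=-R\pi_*\bigl((F_n^*\cE_B)(-y)\bigr)$ in the Grothendieck group of $B$. For $E\in T'$, the bundle $(F_n^*E)(-y)$ is semistable of slope $-1$, so it has $h^0=0$ and $h^1=rg$. Hence $\cR_n|_{T'}$ is the class of a vector bundle of rank $rg<e$, and
\begin{gather*}
 \int_{T'}c_e(\cR_n)=0\quad\text{for every }n\ge 1.
\end{gather*}
On the other hand, Grothendieck--Riemann--Roch gives
\begin{gather*}
 \ch_j(\cR_n)=g\cdot\ch_j(\cE_B|_{\{x_0\}\times B})-p^n\,\pi_*\ch_{j+1}(\cE_B).
\end{gather*}
The Chern class $c_e$ is $\ch_1^e/e!$ plus a linear combination of products of fewer than $e$ classes $\ch_j$. So $\int_{T'}c_e(\cR_n)$ is the value at $p^n$ of a polynomial of degree $\le e$ which does not depend on $n$. By \eqref{eq:lambda}, its coefficient in degree $e$ is $\int_{T'}c_1(\lambda)^e/e!$, which is non-zero by \eqref{eq:big}. Such a polynomial cannot vanish at every $p^n$.

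The value $rg$ is attained by the image of the direct sum map $\Pic^0(X)^r\to\rM_r$, whose fibers are finite. \qed

\subsection{Proof of Corollary \ref{th:indet}}
We use Krull's principal ideal theorem in the same way as Okuyama \cite[Lemma A.1]{Okuyama26}. By Subsection \ref{sec:det} applied to $X_n$, there are sections $s_0,\ldots,s_N$ of a line bundle on $\cB_r(X_n)$ whose common zero set is the non-semistable locus. The morphism $\cB_r^{\ss}(X_n)\to\bP^N$ that they define factors through $\rM_r(X_n)$.

Suppose that $V_{r,n}$ is regular at a point of $J_{r,n}$, represented by a bundle $E$. Take a smooth chart $R\to\cB_r^{\ss}$ and a point $z\in R$ over $E$. Near $z$, the pullbacks of the $s_i$ under $F_n^*$ can be regarded as functions $t_i$, whose common zero set is the preimage of $\cJ_{r,n}$. The rational map $[t_0:\cdots:t_N]$ factors through $V_{r,n}$, so it is regular at $z$. Hence some $t_i$ divides all the others in $\cO_{R,z}$. The preimage of $\cJ_{r,n}$ is then cut out near $z$ by one equation, and has codimension at most $1$. This contradicts Theorem \ref{th:main}(\ref{item:upper}). \qed

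\appendix
\section*{Appendix: Cycle classes on the moduli stack}

We prove Lemma \ref{th:cycle} by the usual approximation of a stack by varieties, as in \cite{EG98}.

For $m\gg 0$, let $\cU\subset\cS_r$ be the open substack of bundles $E$ such that $E(mx_0)$ is globally generated and $H^1(X,E(mx_0))=0$. These substacks exhaust $\cS_r$. By \eqref{eq:flag}, only finitely many Harder--Narasimhan strata have codimension $\le c$, so $\cS_r\setminus\cU$ has codimension $>c$ for large $m$.

The spaces $H^0(X,E(mx_0))$ form a vector bundle $\cV$ on $\cU$, say of rank $N$. Let $U\to\cU$ be the stack of surjections $\cO^{\oplus(N+c)}\to\cV$. It is open in a vector bundle over $\cU$, and its complement has codimension $c+1$ in every fiber. It is also a $\bG_m$-torsor, given by the trivializations of the determinant, over a locally closed subscheme of a Quot scheme of $\cO_X(-mx_0)^{\oplus(N+c)}$. So $U$ is a smooth quasi-projective variety. By purity and homotopy invariance, the pullbacks
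\begin{gather*}
 H^{2c}(\cS_r)\to H^{2c}(\cU)\to H^{2c}(U)
\end{gather*}
are isomorphisms. Define $[Z]$ as the class corresponding to the cycle class of the preimage $Z_U\subset U$ of $Z$. Comparing two choices of $U$ on their fiber product over $\cS_r$, we see that $[Z]$ does not depend on $m$.

Given $\phi:T\to\cS_r$, take $m$ so large that $\phi(T)\subset\cU$. Then $T_U:=T\times_{\cU}U$ is a smooth variety, and $H^{2c}(T)\to H^{2c}(T_U)$ is an isomorphism for the same reason as above. Cycle classes commute with pullback along the morphism $T_U\to U$ of smooth varieties \cite[Cycle]{SGA}. This gives (\ref{item:disjoint}).

In case (\ref{item:positive}), the preimage of $Z_U$ in $T_U$ is a non-empty finite union of fibers of $T_U\to T$, so it has pure codimension $c$. Each of these fibers therefore occurs in the pullback cycle with a positive multiplicity \cite[Proposition 7.1]{Fulton}, and $\int_T\phi^*[Z]$ is the sum of these multiplicities. \qed

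\end{document}
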